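\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\gb}{\beta}
\newcommand{\gl}{\lambda}
\newcommand{\gep}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\lint}{\llbracket}
\newcommand{\rint}{\rrbracket}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Tm}{T_{\rm mix}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\begin{document}

\title[A short proof of cutoff for the WASEP]{A short proof of cutoff for the weakly asymmetric\\ simple exclusion process}
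\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $k$ particles performing simple exclusion on a segment of length $N$, with a bias $b$ that vanishes as $N$ grows. Labb\'e and Lacoin determined the asymptotic mixing time, and proved cutoff, when $b\gg(\log k)/N$ and when $b\ll(\log k)/N$. We give a short and self-contained proof of both results, under the same assumptions. For large biases, both bounds come from applying the Hopf--Cole transform to an explicit weight, and no hydrodynamic limit is needed. For small biases, the multiscale study of a coupling is replaced by an isoperimetric inequality for the equilibrium measure, which is proved by stopping a martingale.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the simple exclusion process, particles walk on a lattice and are not allowed to step on one another. We are concerned with $k$ particles on a segment of $N$ sites, jumping to the right at rate $p$ and to the left at rate $q=1-p$, and with the time they need to approach equilibrium in total variation.

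\medskip

The answer depends on the bias $b=p-q$. For $b=0$, Wilson \cite{Wil04} located the mixing time up to a factor $2$, and Lacoin \cite{Lac16} showed that the distance to equilibrium falls abruptly from $1$ to $0$, a behavior known as cutoff. For fixed $b>0$, the order of the mixing time was found in \cite{BBHM05} and cutoff was proved in \cite{LL19}. When $b$ tends to zero one speaks of the weakly asymmetric process (WASEP). Levin and Peres \cite{LP16} found the order of its mixing time. Labb\'e and Lacoin \cite{LL20} then obtained the exact asymptotics when $b$ is much larger or much smaller than $(\log k)/N$. We refer to \cite{Lac22} for a survey.

\medskip

The proof in \cite{LL20} is the only one we know of. For large biases, it relies on an extension of the hydrodynamic limit of \cite{Lab17}, and on a law of large numbers for the leftmost particle, obtained through an auxiliary particle system. For small biases, it follows the area between two specially coupled interfaces through a sequence of scales, which requires uniform bounds on the fluctuations of the interfaces out of equilibrium.

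\medskip

In this paper we prove both theorems without any of these ingredients. We work with weighted sums $\sum_x w(x)Z_x$, where $Z_x$ is the Hopf--Cole transform of the height function, and we make three observations.
\begin{itemize}
\item[(A)] For large biases, a first moment bound gives the sharp upper bound at every density, provided that $w$ is a well-chosen exponential rather than the principal eigenfunction.
\item[(B)] Since $Z_x$ varies on the scale $1/b$, no single site can dominate a slowly varying weighted sum. This controls a negative moment of the sum, and gives the matching lower bound.
\item[(C)] For small biases, the distance to equilibrium is controlled by the $L^1$ norm of the gradient of the density. By reversibility, this norm is in turn controlled by the lifetime of a single pair of discrepancies.
\end{itemize}

\medskip

Several of our tools are borrowed. The microscopic Hopf--Cole transform is due to G\"artner \cite{Gar88}. Exponential weights of this kind were applied to mixing in \cite{GPR09,LP16,LL19,LL20}, and (A) is a path coupling argument \cite{BD97} in that tradition. The use of a diffusive estimate to finish off a supermartingale comes from \cite{LL20}. The cosine weight of Section~\ref{Sec:UBSB} and the lower bound for small biases are Wilson's method \cite{Wil04}; the latter is essentially the argument of \cite{LL20}, and is included for completeness.

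The closest precedent for (C) is the work of Jiang \cite{Jia26} on the overhand shuffle, which has the same two steps: the loss of mass of a killed two-card chain bounds a gradient, and an $L^1$ inequality converts this bound into mixing. There the measure is uniform, and the inequality is derived from spectral gap and log-Sobolev estimates by a recursion on blocks. We need an inequality for a non-uniform measure and for any number of particles. We prove it directly by revealing the sites one at a time, in the spirit of the martingale method of Lu and Yau \cite{LY93}. Let us also mention the short proof of cutoff for the symmetric process on a large class of graphs by Hermon, Kozma and Salez \cite{HKS26}, which makes essential use of the symmetry of the rates.

\section{Model and results}

\subsection{Mixing time for the WASEP}

We write $\lint i,j\rint=[i,j]\cap\mathbb Z$. Given $N\ge2$ and $k\in\lint1,N-1\rint$, let $\Omega$ be the set of $\xi\in\{0,1\}^N$ with exactly $k$ ones (the particles). Let $\xi^x$ be obtained from $\xi$ by exchanging the contents of sites $x$ and $x+1$, and set $\nabla_xf(\xi):=f(\xi^x)-f(\xi)$. For $p\in(1/2,1)$ and $q=1-p$, the exclusion process $(\eta_t)_{t\ge0}$ has generator
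\[
\cL f:=\sum_{x=1}^{N-1}c_x\nabla_xf,\qquad
c_x(\xi):=p\,\ind_{\{\xi(x)>\xi(x+1)\}}+q\,\ind_{\{\xi(x)<\xi(x+1)\}},
\]
and semigroup $P_t=e^{t\cL}$. We define $b$, $\gl$ and $\gb$ by
\[
b:=p-q=\tanh\gb,\qquad \gl:=p/q=e^{2\gb}.
\]
The process is reversible with respect to the probability measure
\[
\mu(\xi)=\mu_{N,k}(\xi):=\frac{\gl^{\iota(\xi)}}{\cZ},\qquad
\iota(\xi):=\#\{(x,y): x<y,\ \xi(x)<\xi(y)\},
\]
where $\cZ$ is a normalizing constant. The distance to equilibrium and the mixing time are
\[
d(t):=\max_{\zeta\in\Omega}\|P_t(\zeta,\cdot)-\mu\|_{TV},\qquad
\Tm^{N,k}(\gep):=\inf\{t\ge0:d(t)\le\gep\}.
\]
Recall that $t\mapsto\|P_t(\zeta,\cdot)-\mu\|_{TV}$ is non-increasing for every $\zeta$.

\subsection{Results}

We let $k$ and $p$ depend on $N$, without displaying it, and we assume throughout that $b\to0$ as $N\to\infty$. The \emph{large bias} regime is defined by
\begin{equation}\label{large}
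\lim_{N\to\infty}\frac{Nb}{\max(\log k,1)}=\infty,
\end{equation}
and the \emph{small bias} regime by
\begin{equation}\label{small}
k\le N/2,\qquad \lim_{N\to\infty}k=\infty,\qquad \lim_{N\to\infty}\frac{Nb}{\log k}=0.
\end{equation}
The following statements are the two main theorems of \cite{LL20}.

\begin{theorem}\label{Th:large}
If \eqref{large} holds and $k/N\to\alpha\in[0,1]$, then for every $\gep\in(0,1)$,
\[
\lim_{N\to\infty}\frac{b\,\Tm^{N,k}(\gep)}{N}=u_\alpha:=\big(\sqrt\alpha+\sqrt{1-\alpha}\big)^2.
\]
\end{theorem}

The second one involves the quantity
\[
\gap_N:=(\sqrt p-\sqrt q)^2+4\sqrt{pq}\,\sin^2\Big(\frac{\pi}{2N}\Big)
=1-\frac{\cos(\pi/N)}{\cosh\gb}\sim\frac12\Big(b^2+\frac{\pi^2}{N^2}\Big).
\]
It is the spectral gap of $\cL$, although we do not use this fact.

\begin{theorem}\label{Th:small}
If \eqref{small} holds, then for every $\gep\in(0,1)$,
\[
\lim_{N\to\infty}\frac{\gap_N\,\Tm^{N,k}(\gep)}{\log k}=\frac12.
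\]
\end{theorem}

The map $\xi\mapsto1-\xi(N+1-\cdot)$ preserves the dynamics and replaces $k$ by $N-k$. When $k>N/2$ it also preserves \eqref{large}, so we may assume that $k\le N/2$ in Theorem~\ref{Th:large} as well. The regime $b\asymp(\log k)/N$, for which \cite{LL20} formulates a conjecture, is not addressed here.

\subsection{Organization of the paper}

Section~\ref{Sec:Prelim} contains the Hopf--Cole identity and a bound on the lifetime of a pair of discrepancies, which serves for both upper bounds. Theorem~\ref{Th:large} is proved in Sections~\ref{Sec:LBLB} and~\ref{Sec:UBLB}, and Theorem~\ref{Th:small} in Sections~\ref{Sec:LBSB} and~\ref{Sec:UBSB}. We always take $N$ large enough that $q\ge1/3$, and $C$ denotes a positive constant, independent of $N$, whose value may change from line to line.

\section{Preliminaries}\label{Sec:Prelim}

Everything in this section is valid for all $k\in\lint1,N-1\rint$.

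\subsection{The Hopf--Cole transform}

For $x\in\lint0,N\rint$ we set
\[
n_x(\xi):=\sum_{y=1}^x\xi(y),\qquad Z_x:=e^{\gb(2n_x-x)}=e^{-\gb x}\gl^{n_x}.
\]
Here $2n_x-x$ is the usual height function. The variables $Z_0$ and $Z_N$ are constant, and
\begin{equation}\label{Zbounds}
Z_{x+1}=e^{\pm\gb}Z_x,\qquad e^{-\gb N}\le Z_x\le e^{\gb x},\qquad |\nabla_xZ_x|\le(\gl-1)Z_x .
\end{equation}
Moreover $\nabla_yZ_x=0$ for $y\ne x$. Since $p=e^{\gb}/(2\cosh\gb)$ and $q=e^{-\gb}/(2\cosh\gb)$, an inspection of the four values of $(\xi(x),\xi(x+1))$ gives, for $x\in\lint1,N-1\rint$,
\begin{equation}\label{HC}
\cL Z_x=c_x\nabla_xZ_x=b\big(\xi(x+1)-\xi(x)\big)Z_x=\frac{Z_{x-1}+Z_{x+1}}{2\cosh\gb}-Z_x.
\end{equation}
For a weight $w:\lint0,N\rint\to\mathbb R$, define
\[
F_w:=\sum_{x=1}^{N-1}w(x)Z_x,\qquad \cA w(x):=\frac{w(x-1)+w(x+1)}{2\cosh\gb}-w(x).
\]
Summing \eqref{HC} by parts, we obtain the identity on which the whole paper rests:
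\begin{equation}\label{key}
\cL F_w=F_{\cA w}+\frac{w(1)Z_0+w(N-1)Z_N}{2\cosh\gb}-\frac{w(0)Z_1+w(N)Z_{N-1}}{2\cosh\gb}.
\end{equation}
The middle term does not depend on the configuration. All our weights are built from the exponentials $w(x)=e^{zx}$, $z\in\mathbb C$. They satisfy $\cA w=-\gamma(z)w$, where
\begin{equation}\label{gamma}
\gamma(z):=1-\frac{\cosh z}{\cosh\gb}=\frac{\gb^2-z^2}{2}+O(\gb^4+|z|^4)\quad\text{as }\gb,z\to0.
\end{equation}
Note that $\gap_N=\gamma(\mathrm i\pi/N)$, and that $\gb\sim b$.

\subsection{The equilibrium measure}

As $\mu(\cL Z_x)=0$, Equation \eqref{HC} shows that $x\mapsto\mu(Z_x)$ is a linear combination of $e^{\gb x}$ and $e^{-\gb x}$. The values at $0$ and $N$ determine the coefficients, and we get
\begin{equation}\label{eqmoment}
\mu(\gl^{n_x})=1+(\gl^k-1)\frac{\gl^x-1}{\gl^N-1}\le1+(\gl^k-1)\gl^{x-N}.
\end{equation}

Next, $\iota(\xi)$ differs from $\sum_xx\,\xi(x)$ by a constant. Hence, given the contents of the first (or last) $N-n$ sites, the other $n$ sites have law $\mu_{n,j}$, where $j$ is the number of remaining particles. Also, exchanging the contents of two sites changes $\mu(\xi)$ by a factor at most $\gl^N$. Thus $\mu(\xi(x)=1)\ge\gl^{-N}\mu(\xi(y)=1)$ for all $x,y$, and likewise for empty sites. Averaging over $y$ yields
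\begin{equation}\label{density}
\mu(\xi(x)=1)\ge\gl^{-N}\frac kN,\qquad \mu(\xi(x)=0)\ge\gl^{-N}\frac{N-k}N.
\end{equation}

\subsection{A pair of discrepancies}\label{Sec:pair}

Let $\widehat\Omega$ be the set of words $\omega\in\{0,*,1\}^N$ with two stars and $k-1$ ones. Define $\omega^+\in\Omega$ by replacing the left star by $1$ and the right star by $0$, and $\omega^-\in\Omega$ by doing the opposite. Any two configurations that differ by the displacement of one particle are of this form. For $f:\Omega\to\mathbb R$ we set
\[
Df(\omega):=f(\omega^+)-f(\omega^-).
\]
Order the letters by $0<*<1$, and consider the following chain $(\omega_t)_{t\ge0}$ on $\widehat\Omega$. Each pair of neighboring letters is put in non-decreasing order at rate $p$, and in non-increasing order at rate $q$. If the updated pair consists of the two stars, the chain is killed. We write $\cQ$ for its generator, $Q_t=e^{t\cQ}$ for its sub-Markovian semigroup and $\tau$ for its lifetime. Functions of $\omega_t$ are set to $0$ for $t\ge\tau$.

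The exclusion process is given by the same updates, applied to words without stars. An update involving at most one star commutes with $\omega\mapsto\omega^\pm$. Indeed it preserves the order of the two stars, and replacing a star by $0$, or by $1$, is a non-decreasing map on letters. An update involving both stars makes $\omega^+$ and $\omega^-$ equal. Therefore
\begin{equation}\label{intertwine}
D\cL=\cQ D\qquad\text{and}\qquad DP_t=Q_tD.
\end{equation}
We will need a bound on $S(t):=\max_{\omega\in\widehat\Omega}\P_\omega(\tau>t)$.

\begin{proposition}\label{Prop:survival}
Let $w:\lint0,N\rint\to(0,\infty)$ satisfy $\cA w=-\gamma w$ on $\lint1,N-1\rint$, with $\gamma\ge0$. Let $R_w$ be the ratio between the largest and the smallest value of $w(x)Z_x(\xi)$ over $x\in\lint1,N-1\rint$ and $\xi\in\Omega$. Then for all $t\ge0$ and $s>0$,
\[
S(t+s)\le\frac{7NR_w}{\sqrt s}\,e^{-\gamma t}.
\]
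\end{proposition}

\begin{proof}
Normalize $w$ so that the smallest value of $(\gl-1)w(x)Z_x(\xi)$ is $1$, and set $\Psi:=DF_w$. If the stars of $\omega$ are at $i<j$, then
\begin{equation}\label{Psi}
\Psi(\omega)=\sum_{x=i}^{j-1}(\gl-1)w(x)Z_x(\omega^-)\in[1,NR_w].
\end{equation}
Since $DZ_1$ and $DZ_{N-1}$ are non-negative, \eqref{key} and \eqref{intertwine} give $\cQ\Psi\le-\gamma\Psi$. Hence
\begin{equation}\label{decay}
\E_\omega[\Psi(\omega_t)]\le e^{-\gamma t}\Psi(\omega)\le NR_we^{-\gamma t}.
\end{equation}
By the Markov property at time $t$, it now suffices to prove that
\begin{equation}\label{diffusive}
\P_\omega(\tau>s)\le7\,\Psi(\omega)/\sqrt s .
\end{equation}

At rate at least $q\ge1/3$, the left star moves to the right or the chain is killed. This transition removes the term $x=i$ from \eqref{Psi} and leaves the other terms unchanged, so it decreases $\Psi$ by at least $1$. Set $r:=\sqrt s$ and $\varphi(y):=r^2-(r-y)_+^2$. This function is concave and non-decreasing, with $\varphi(0)=0$ and $\varphi''=-2$ on $(0,r)$. We apply Taylor's formula to the transition just described, and concavity to the others, to get
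\[
\cQ(\varphi\circ\Psi)\le\varphi'(\Psi)\,\cQ\Psi-\tfrac13\ind_{\{\Psi\le r\}}\le-\tfrac13\ind_{\{\Psi\le r\}}\quad\text{on }\widehat\Omega.
\]
Integrating in time,
\[
\int_0^s\P_\omega\big(0<\Psi(\omega_t)\le r\big)\dd t\le3\varphi(\Psi(\omega))\le6r\Psi(\omega).
\]
On the other hand, $\P_\omega(\Psi(\omega_t)>r)\le\Psi(\omega)/r$ by \eqref{decay}. Thus
\[
s\,\P_\omega(\tau>s)\le\int_0^s\P_\omega(\tau>t)\dd t\le(6r+s/r)\Psi(\omega),
\]
which is \eqref{diffusive}.
\end{proof}

\section{Lower bound on the mixing time for large biases}\label{Sec:LBLB}

We start the process from $\wedge:=\ind_{\lint1,k\rint}$. When $\alpha=0$ it is enough to watch the leftmost particle. When $\alpha>0$ we watch a weighted sum $F_w$ over a window that travels from site $k$ to site $N-k$.

\begin{proposition}\label{Prop:LBLB}
Assume that \eqref{large} holds and that $k/N\to\alpha\in[0,1/2]$. Then $d(uN/b)\to1$ for every $u\in(0,u_\alpha)$.
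\end{proposition}

In this section we set $t:=uN/b$.

\subsection{The case $\alpha=0$}

Here $u<1$. Fix $u'\in(u,1)$ and set $x:=\lfloor u'N\rfloor$. By \eqref{eqmoment} and \eqref{large},
\[
\mu(n_x\ge1)\le\frac{\mu(\gl^{n_x})-1}{\gl-1}\le k\gl^{k+x-N}\longrightarrow0.
\]
Let $X$ be the free walk started from $0$ and driven by the jump attempts of the leftmost particle. The left jumps of this particle are blocked only at site $1$, so its position at time $t$ is at most $1+X_t-\inf_sX_s$. Now $X_t$ has mean $uN$ and variance $t=o(N^2)$, while $-\inf_sX_s$ is geometric with mean $1/(\gl-1)=o(N)$. Hence $\P(n_x(\eta_t)\ge1)\to1$, and $d(t)\to1$. \qed

\subsection{The case $\alpha\in(0,1/2]$}

Since $d$ is non-increasing and $u_\alpha=1+2\sqrt{\alpha(1-\alpha)}$, we may assume that $u>1$. Fix $\delta\in(0,\alpha)$, to be chosen small later, and set
\[
v:=\frac{1-2\alpha}{u}\in[0,1),\qquad \ell:=\delta N,\qquad z:=v\gb+\frac{\mathrm i\pi}{2\ell}.
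\]
The function $W_s(x):=\operatorname{Re}\,e^{z(x-k)+s\gamma(z)}$ solves $(\partial_s+\cA)W_s=0$. Explicitly,
\[
W_s(x)=e^{v\gb(x-k)+s\operatorname{Re}\gamma(z)}\cos\Big(\frac{\pi(x-x_s)}{2\ell}\Big),\qquad
x_s:=k+s\,\frac{\sinh(v\gb)}{\cosh\gb}\,\frac{2\ell}{\pi}\sin\Big(\frac\pi{2\ell}\Big).
\]
Since $1/\ell=o(b)$, we have
\begin{equation}\label{travel}
\operatorname{Re}\gamma(z)=\Big(\frac{1-v^2}2+o(1)\Big)b^2,\qquad x_t=k+uvN+o(N)=N-k+o(N).
\end{equation}
We keep a single arch of the cosine, and define
\[
w_s(x):=W_s(x)\ind_{\{|x-x_s|<\ell\}},\qquad G_s:=F_{w_s}.
\]
For large $N$, the window $\{|x-x_s|<\ell\}$ is contained in $(0,N)$ for all $s\in[0,t]$. The next lemma states that $G_t(\eta_t)$ is unlikely to be much smaller than $G_0(\wedge)$.

\begin{lemma}\label{Lem:negative}
For $N$ large enough, $\E\big[1/G_t(\eta_t)\big]\le e^{Cb^3t}/G_0(\wedge)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{Prop:LBLB} for $\alpha>0$]
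We have $G_0(\wedge)\ge Z_k(\wedge)=e^{\gb k}$ and $b^3t=o(bN)$, so that
\[
\E\big[1/G_t(\eta_t)\big]\le\exp\big(-bN[\alpha+o(1)]\big).
\]
By \eqref{eqmoment},
\[
\mu(Z_x)\le e^{-\gb x}+e^{\gb(x-2(N-k))}\le2e^{\gb(k-N+|x-(N-k)|)}.
\]
On the support of $w_t$ we have $|x-(N-k)|\le(\delta+o(1))N$ by \eqref{travel}, and therefore $v(x-k)\le(uv^2+\delta+o(1))N$. Summing over $x$,
\[
\mu(G_t)\le2N\exp\Big(bN\Big[uv^2+\frac{u(1-v^2)}2+\alpha-1+2\delta+o(1)\Big]\Big).
\]
Since $\alpha>0$, \eqref{large} implies that $2N=e^{o(bN)}$. Inserting the value of $v$, we obtain
\[
\mu(G_t)\,\E\big[1/G_t(\eta_t)\big]\le\exp\Big(bN\Big[\frac{(u-1)^2-4\alpha(1-\alpha)}{2u}+2\delta+o(1)\Big]\Big).
\]
The fraction is negative because $1<u<u_\alpha$. So the left-hand side tends to $0$ if $\delta$ is small enough. Finally, for every $a>0$, Markov's inequality gives
\[
1-d(t)\le\P\big(G_t(\eta_t)\le a\big)+\mu(G_t>a)\le a\,\E\big[1/G_t(\eta_t)\big]+\mu(G_t)/a,
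\]
and we conclude by optimizing over $a$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:negative}]
The function $s\mapsto w_s(x)$ is continuous and piecewise smooth, and the inequalities below hold for all but finitely many $s\in[0,t]$. At the sites adjacent to the window we have $W_s\le0=w_s$, so $(\partial_s+\cA)w_s\ge0$ inside the window. The same is true outside, where $w_s$ vanishes. As $w_s\ge0$ and $w_s(0)=w_s(N)=0$, Equation \eqref{key} yields
\begin{equation}\label{sub}
(\partial_s+\cL)G_s\ge0.
\end{equation}

We now check that no site carries much of the sum $G_s$. Take $x$ in the window, and let $y$ be one of the $\lfloor1/\gb\rfloor$ sites that follow $x$ in the direction of $x_s$ (in either direction if $x=x_s$). For large $N$ we have $1/\gb\le\ell/2$, so $|y-x_s|\le\max(|x-x_s|,\ell/2)$. The cosine at $y$ is thus at least half the cosine at $x$. Also $e^{v\gb y}Z_y\ge e^{-2}e^{v\gb x}Z_x$ by \eqref{Zbounds}. Summing over $y$, we get
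\[
w_s(x)Z_x\le Cb\,G_s.
\]
By \eqref{Zbounds}, the relative jumps $\epsilon_x:=\nabla_xG_s/G_s$ satisfy $|\epsilon_x|\le(\gl-1)w_s(x)Z_x/G_s$. Hence $\max_x|\epsilon_x|\le Cb^2$ and $\sum_x|\epsilon_x|\le Cb$. Using \eqref{sub} and the inequality $(1+\epsilon)^{-1}\le1-\epsilon+2\epsilon^2$, valid for $\epsilon\ge-1/2$, we find
\[
(\partial_s+\cL)\frac1{G_s}\le-\frac{(\partial_s+\cL)G_s}{G_s^2}+\frac2{G_s}\sum_x\epsilon_x^2\le\frac{Cb^3}{G_s}.
\]
The result follows from Gr\"onwall's lemma.
\end{proof}

\section{Upper bound on the mixing time for large biases}\label{Sec:UBLB}

In this regime a union bound over the particles is affordable, and we only have to choose the weight in Proposition~\ref{Prop:survival}.

\begin{proposition}\label{Prop:UBLB}
Assume that \eqref{large} holds and that $k/N\to\alpha\in[0,1/2]$. Then $d(uN/b+b^{-2})\to0$ for every $u>u_\alpha$.
\end{proposition}

Since $b^{-2}=o(N/b)$, Propositions~\ref{Prop:LBLB} and~\ref{Prop:UBLB} together prove Theorem~\ref{Th:large}.

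\begin{proof}
By \eqref{intertwine}, we have $|DP_t\ind_B|=|Q_tD\ind_B|\le S(t)$ for every $B\subset\Omega$. Any two configurations are joined by at most $k$ displacements of a single particle. Hence
\[
d(t)\le\max_{\zeta,\zeta'}\|P_t(\zeta,\cdot)-P_t(\zeta',\cdot)\|_{TV}\le kS(t).
\]
Fix $\theta\in(0,1)$ and take $w(x):=e^{(1-2\theta)\gb x}$. By \eqref{gamma}, the corresponding rate satisfies $\gamma\sim2\theta(1-\theta)b^2$. We have $w(x)Z_x=\gl^{n_x-\theta x}$, and
\[
-\theta(N-k)\le(1-\theta)n_x-\theta(x-n_x)\le(1-\theta)k,
\]
so that $R_w\le\gl^{(1-\theta)k+\theta(N-k)}$. Proposition~\ref{Prop:survival} with $s=b^{-2}$ gives
\[
d\Big(\frac{uN}b+\frac1{b^2}\Big)\le7kNb\,\exp\Big(2\theta(1-\theta)\,bN\Big[\frac\alpha\theta+\frac{1-\alpha}{1-\theta}-u+o(1)\Big]\Big).
\]
By \eqref{large}, the prefactor is $e^{o(bN)}$. Finally,
\[
\inf_{\theta\in(0,1)}\Big(\frac\alpha\theta+\frac{1-\alpha}{1-\theta}\Big)=u_\alpha,
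\]
as one sees by letting $\theta\to\sqrt\alpha/(\sqrt\alpha+\sqrt{1-\alpha})$. We can therefore choose $\theta$ so that the bracket has a negative limit.
\end{proof}

\section{Lower bound on the mixing time for small biases}\label{Sec:LBSB}

From now on we assume \eqref{small}, which implies that
\begin{equation}\label{negligible}
\gl^N=k^{o(1)}\qquad\text{and}\qquad N^2\gap_N=k^{o(1)}.
\end{equation}
For real $\delta$ we set $t_\delta:=(1+\delta)(\log k)/(2\gap_N)$. As in \cite{Wil04,LL20}, the lower bound comes from the first two moments of an eigenfunction.

\begin{proposition}\label{Prop:LBSB}
For every $\delta\in(0,1)$ we have $d(t_{-\delta})\to1$.
\end{proposition}

\begin{proof}
Take $w(x):=\sin(\pi x/N)$ and $f:=(F_w-\mu(F_w))/(\gl-1)$. By \eqref{key}, $\cL f+\gap_Nf$ is constant. Its mean under $\mu$ is zero, so $\cL f=-\gap_Nf$. We have $\sum_xc_x\le k$, and $|\nabla_xf|\le e^{\gb N}$ by \eqref{Zbounds}. Hence, from any deterministic initial condition,
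\[
\partial_t\var f(\eta_t)=-2\gap_N\var f(\eta_t)+\E\Big[\sum_xc_x(\nabla_xf)^2(\eta_t)\Big]\le-2\gap_N\var f(\eta_t)+k\gl^N.
\]
Thus $\var f(\eta_t)\le k\gl^N/(2\gap_N)$ for all $t$. Letting $t\to\infty$, the same bound holds for $\var_\mu f$.

Let $\vee:=\ind_{\lint N-k+1,N\rint}$. Since $n_x(\wedge)-n_x(\vee)=\min(x,k,N-x)$, we have
\[
f(\wedge)-f(\vee)\ge e^{-\gb N}\sum_{x=1}^{N-1}\sin\Big(\frac{\pi x}N\Big)\min(x,k,N-x)\ge\frac{e^{-\gb N}kN}{C}.
\]
Start the process from the configuration $\zeta\in\{\wedge,\vee\}$ for which $|f(\zeta)|$ is larger. Then $\E f(\eta_t)=e^{-\gap_Nt}f(\zeta)$, whereas $\mu(f)=0$. Chebyshev's inequality, applied at the midpoint of these two values, gives
\[
1-d(t)\le\frac{4\big(\var f(\eta_t)+\var_\mu f\big)}{e^{-2\gap_Nt}f(\zeta)^2}\le\frac{C\gl^{2N}e^{2\gap_Nt}}{kN^2\gap_N}.
\]
At time $t_{-\delta}$, the right-hand side is $k^{-\delta+o(1)}$ by \eqref{negligible}.
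\end{proof}

\section{Upper bound on the mixing time for small biases}\label{Sec:UBSB}

The bound $d(t)\le kS(t)$ now misses the mixing time by a factor $2$. Our task is to replace $k$ by $\sqrt k$.

\begin{proposition}\label{Prop:UBSB}
For every $\delta>0$ we have $d(t_\delta+2/\gap_N)\to0$.
\end{proposition}

Since $k\to\infty$, Propositions~\ref{Prop:LBSB} and~\ref{Prop:UBSB} together prove Theorem~\ref{Th:small}. The proof combines two estimates on the gradient
\[
\Gamma g:=\sum_{x=1}^{N-1}|\nabla_xg|.
\]
The first one concerns the dynamics, and the second one only the equilibrium measure.

\begin{lemma}\label{Lem:gradient}
Let $\zeta\in\Omega$ and $g_s:=P_s(\zeta,\cdot)/\mu(\cdot)$. For all $t\ge0$,
\[
\int_t^\infty\mu(\Gamma g_s)\dd s\le2\gl^{4N}kN\,S(t).
\]
\end{lemma}

\begin{lemma}\label{Lem:iso}
Let $k\le N/2$. For every $g\ge0$ with $\mu(g)=1$,
\[
\|g\mu-\mu\|_{TV}^2\le8\gl^N\frac N{\sqrt k}\,\mu(\Gamma g).
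\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{Prop:UBSB}]
Set $T:=1/\gap_N$. By Lemma~\ref{Lem:gradient}, for each $\zeta$ there is a time $s\in[t_\delta+T,t_\delta+2T]$ at which $\mu(\Gamma g_s)\le2\gl^{4N}kN\gap_NS(t_\delta+T)$. We apply Lemma~\ref{Lem:iso} at that time. Since the distance to equilibrium is non-increasing,
\[
d(t_\delta+2T)^2\le16\,\gl^{5N}N^2\gap_N\sqrt k\;S(t_\delta+T).
\]
Choose $\theta\in(0,1)$ such that $\theta^2(1+\delta)>1$, and take $w(x):=\cos\big(\theta\pi(\frac xN-\frac12)\big)$. Then $R_w\le C\gl^N$ by \eqref{Zbounds}, and $\gamma=\gamma(\mathrm i\theta\pi/N)\ge(\theta^2+o(1))\gap_N$ by \eqref{gamma}. Proposition~\ref{Prop:survival} with $s=T$ gives
\[
S(t_\delta+T)\le C\gl^NN\sqrt{\gap_N}\;k^{-\theta^2(1+\delta)/2+o(1)}.
\]
By \eqref{negligible}, we conclude that $d(t_\delta+2T)^2\le k^{(1-\theta^2(1+\delta))/2+o(1)}$, which tends to $0$.
\end{proof}

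\subsection{The gradient of the density}

We use the reversibility of both $(\eta_t)$ and $(\omega_t)$.

\begin{proof}[Proof of Lemma~\ref{Lem:gradient}]
Extend the definition of $\iota$ to $\widehat\Omega$, using the order $0<*<1$, and set $m(\omega):=\gl^{\iota(\omega)}/\cZ$. A transition of rate $p$ increases $\iota$ by one, and its reverse has rate $q$. Killing affects only the diagonal of $\cQ$. Hence $Q_s$ is self-adjoint for the scalar product $\langle\cdot,\cdot\rangle$ of $\ell^2(m)$. Only the pairs $(x,y)$ that contain a star can be counted differently in $\iota(\omega)$ and in $\iota(\omega^\pm)$, so
\begin{equation}\label{compare}
\gl^{-2N}\le m(\omega)/\mu(\omega^\pm)\le\gl^{2N}.
\end{equation}

Let $\kappa(\omega)$ be the indicator that the two stars are adjacent. By reversibility of $\mu$ we have $g_s=P_sg_0$, and thus $|Dg_s|\le Q_s|Dg_0|$ by \eqref{intertwine}. Therefore
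\begin{align*}
\mu(\Gamma g_s)&=\sum_{\omega\in\widehat\Omega}\kappa(\omega)\big(\mu(\omega^+)+\mu(\omega^-)\big)|Dg_s(\omega)|\\
&\le2\gl^{2N}\big\langle\kappa,Q_s|Dg_0|\big\rangle=2\gl^{2N}\big\langle Q_s\kappa,|Dg_0|\big\rangle.
\end{align*}
Now $\kappa$ is the killing rate, so $\int_t^\infty Q_s\kappa(\omega)\dd s=\P_\omega(\tau>t)\le S(t)$. It remains to bound $\langle1,|Dg_0|\rangle$. As $g_0=\ind_{\{\zeta\}}/\mu(\zeta)$, the function $|Dg_0|$ equals $1/\mu(\zeta)$ on the $k(N-k)$ words $\omega$ such that $\zeta\in\{\omega^+,\omega^-\}$, and vanishes elsewhere. By \eqref{compare}, $\langle1,|Dg_0|\rangle\le\gl^{2N}kN$.
\end{proof}

\subsection{The isoperimetric inequality}

We reveal the sites from left to right and follow the conditional expectation of $g$. The point is that all its increments are controlled by one and the same martingale, the conditional expectation of $\Gamma g$. This comes from the following estimate.

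\begin{lemma}\label{Lem:cov}
For all $N\ge2$, $k\in\lint1,N-1\rint$ and $g:\Omega\to\mathbb R$,
\[
\big|\cov_\mu\big(g,\xi(1)\big)\big|\le\tfrac12\,\mu(\Gamma g).
\]
\end{lemma}

\begin{proof}
Take $w(x):=\sinh(\gb(N-x))/\sinh(\gb N)$. Then $\cA w=0$, $w(0)=1$, $w(N)=0$ and $0\le w(x)\le e^{-\gb x}$. Since $Z_1=e^{-\gb}+2\xi(1)\sinh\gb$, Equation \eqref{key} shows that $\cL F_w+b\,\xi(1)$ is constant. By reversibility,
\[
b\cov_\mu\big(g,\xi(1)\big)=-\mu(g\,\cL F_w)=\frac12\sum_{x=1}^{N-1}\mu\big(c_x\nabla_xF_w\,\nabla_xg\big).
\]
By \eqref{HC} and \eqref{Zbounds}, we have $c_x|\nabla_xF_w|\le b\,w(x)Z_x\le b$, and the result follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:iso}]
We work under $\mu$. Let $\cF_x$ be the $\sigma$-field generated by $\xi(1),\dots,\xi(x)$, and set
\[
M_x:=\mu(g\,|\,\cF_x),\qquad Y_x:=\mu(\Gamma g\,|\,\cF_x),\qquad \rho_x:=\mu(\xi(x)=1\,|\,\cF_{x-1}).
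\]
Thus $M_0=1$ and $M_N=g$. Let $V_x:=\rho_x^{-1}(1-\rho_x)^{-1}$ if $0<\rho_x<1$, and $V_x:=0$ otherwise. Given $\cF_{x-1}$, the variable $M_x$ is an affine function of $\xi(x)$, so
\begin{equation}\label{increment}
\var(M_x\,|\,\cF_{x-1})=V_x\cov\big(g,\xi(x)\,|\,\cF_{x-1}\big)^2\le\tfrac14V_xY_{x-1}^2.
\end{equation}
The inequality is Lemma~\ref{Lem:cov}, applied to the conditional law of the sites $\lint x,N\rint$. We show below that
\begin{equation}\label{Vbound}
\mu(V_x)\le16\,\gl^{2N}N/k\qquad\text{for all }x\in\lint1,N\rint.
\end{equation}

Given $a>0$, let $\sigma$ be the first $x\ge0$ such that $Y_x>a$, with $\sigma:=N$ if there is none. Doob's maximal inequality gives $\mu(\sigma<N)\le\mu(\Gamma g)/a$. Since $Y_{x-1}\le a$ on $\{\sigma\ge x\}$, the bounds \eqref{increment} and \eqref{Vbound} give
\[
\mu\big((M_\sigma-1)^2\big)=\sum_{x=1}^N\mu\big(\ind_{\{\sigma\ge x\}}\var(M_x\,|\,\cF_{x-1})\big)\le\frac{4a^2\gl^{2N}N^2}k.
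\]
As $(1-g)_+\le1$, and $g=M_\sigma$ on $\{\sigma=N\}$, we obtain
\[
\|g\mu-\mu\|_{TV}=\mu\big((1-g)_+\big)\le\mu(\sigma<N)+\mu(|M_\sigma-1|)\le\frac{\mu(\Gamma g)}a+\frac{2a\gl^NN}{\sqrt k}.
\]
Optimizing over $a$ yields the lemma.

\medskip

It remains to prove \eqref{Vbound}. Let $n:=N-x+1$, and let $J$ and $J'$ be the numbers of particles and of empty sites in $\lint x,N\rint$. If $0<\rho_x<1$ then $J,J'\ge1$, and \eqref{density}, applied to $\mu_{n,J}$, gives
\[
V_x=\frac1{\rho_x}+\frac1{1-\rho_x}\le\gl^N\Big(\frac nJ+\frac n{J'}\Big)\le2\gl^N\Big(\frac n{J+1}+\frac n{J'+1}\Big).
\]
To bound $J$ from below, reveal the sites from right to left. As long as fewer than $k/2$ particles have been found, \eqref{density} shows that the next site is occupied with conditional probability at least $r:=\gl^{-N}k/(2N)$. Hence $J$ stochastically dominates $\min(B,k/2)$, where $B$ is binomial with parameters $n$ and $r$. Since $\E[1/(B+1)]=(1-(1-r)^{n+1})/((n+1)r)$, we get
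\[
\mu\Big(\frac n{J+1}\Big)\le\frac1r+\frac{2n}k\le\frac{4\gl^NN}k.
\]
There are $N-k\ge k$ empty sites, so the same argument applies to $J'$. This proves \eqref{Vbound}.
\end{proof}

\end{document}
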